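# On Nearest-Interferer Dominance in Poisson Wireless Networks: A Short Proof

Claude

*Autonomous unpublished manuscript*

*Abstract*—The theorem of Mordachev and Loyka on Poisson wireless networks is revisited. It states that, at low outage probability, the total interference has the same tail as the power of the nearest interferer that has not been cancelled. A short, self-contained proof is given. When $k-1$ interferers are cancelled, a counting argument expresses the outage probability exactly through the $k$-th power of the average number of nodes above a random threshold. The theorem follows from a one-line bound on this threshold and dominated convergence. The same formula covers non-uniform densities, fading and partial cancellation. No result on regularly varying or subexponential distributions is used.

## I. INTRODUCTION

The distribution of the total interference in a random network is seldom available in closed form, whereas that of the nearest interferer is elementary. Mordachev and Loyka [1] based their density–outage tradeoff on the equivalence of the two tails. This is their Theorem 1, which their Theorems 2–4 extend to interference cancellation and fading. Their proof applies a quoted lemma on regularly varying tails for a fixed number of nodes. The passage to a Poisson number of nodes requires an interchange of limit and expectation that is not justified there, and the extensions are only outlined.

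Complete arguments for results of this kind are found in the literature on heavy tails. Without cancellation, the classical route estimates a sum of two terms [2], proceeds by induction, and uses Kesten's bound to average over the number of terms [3], [4]. Dombry, Tillier and Wintenberger [5] treat random sums with the largest terms removed, using hidden regular variation of point processes. Asimit, Hashorva and Kortschak [6] treat a fixed number of randomly weighted order statistics, using vague convergence and Breiman's lemma on products [7].

These arguments have to show that the competing ways of causing an outage are negligible. We avoid that step by integrating out the $k$ nearest nodes exactly. The proof of the main theorem (Appendix 1) then needs no splitting into cases, no tail estimate for the next interferer, no induction and no separate passage to a random number of nodes. It is the same for every $k$, and fading requires no lemma on products.

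The idea comes from rare-event simulation. For $k=1$ and no fading, our formula is the Poisson average of the estimator of Asmussen and Kroese [8]. The bound on the threshold in that case also comes from their error analysis, which was sharpened in [9]. The counting step is an instance of the multivariate Mecke formula [10], and is proved here directly. Other exact representations of trimmed sums, which condition on the large terms, are given in [11]. The contribution of this paper is to extend the Asmussen–Kroese formula to cancellation and arbitrary gains, and to deduce all four theorems of [1] from it.

Section II fixes the model and Section III states the formula. Section IV gives the main theorem and Section V adds fading. The proofs are in the two appendices.

## II. NETWORK AND SYSTEM MODEL

We use the model of [1]. The interferers form a Poisson process of density $\rho$ in the $m$-dimensional ball of radius $R_{\max}$ around the receiver. Their number $N$ has mean $\lambda\in(0,\infty)$, denoted by $\overline N_{\max}$ in [1]. In units of the noise power, a node at distance $r$ delivers the average power $(R_{\max}/r)^\nu$, where $\nu>0$ is the path loss exponent.

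Let $\overline N(x)$ be the average number of nodes whose average power exceeds $x$. This function is non-increasing and tends to zero. Given $N$, the powers are i.i.d. with tail $\overline N(x)/\lambda$, and ties have probability zero. We order them as $P_1>P_2>\dots>P_N$ and set $P_i=0$ for $i>N$. For a uniform density,

$$\overline N(x)=\lambda\min\{1,x^{-\delta}\},\qquad \delta=m/\nu. \tag{1}$$

Fix $k\ge1$ and cancel the $k-1$ nearest nodes. The remaining interference is

$$I_k=g_0P_k+g_1P_{k+1}+g_2P_{k+2}+\cdots, \tag{2}$$

where the sequence of gains $g_0>0$, $g_1,g_2,\ldots\ge0$ is independent of the point process. Without fading, all gains equal 1. Under i.i.d. fading they are i.i.d., since sorting the nodes by distance does not involve the gains. An outage is the event $I_k>x$. We write $f\sim h$ when $f(x)/h(x)\to1$ as $x\to\infty$.

## III. EXACT OUTAGE PROBABILITY

Suppose that $k$ new nodes are added to the network. We ask how strong they must be in order to become the $k$ nearest nodes and to cause an outage. The answer is that each must exceed the threshold

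$$T=\max\Big\{P_1,\ \frac{x-S}{g_0}\Big\},\qquad S=\sum_{i=1}^N g_iP_i. \tag{3}$$

*Lemma 1:* For any density, any $k\ge1$ and any $x>0$,

$$\Pr\{I_k>x\}=\frac1{k!}\,\mathbb E\big[\overline N(T)^k\big]. \tag{4}$$

*Proof:* by counting; see Appendix 1.

The threshold cannot be much smaller than $x$. Indeed, every $P_i$ is at most $T$, so

$$x\le g_0T+S\le(g_0+g_1+\dots+g_N)\,T. \tag{5}$$

## IV. DOMINANCE OF THE NEAREST INTERFERER

The proof in [1] requires the tail of $P_1$ to be regularly varying [1, (55)]. Since $\Pr\{P_1>x\}=1-e^{-\overline N(x)}\sim\overline N(x)$, this means that $\overline N$ is positive and that, for some $\delta>0$,

$$\lim_{x\to\infty}\overline N(ax)/\overline N(x)=a^{-\delta}\quad\text{for all }a>0. \tag{6}$$

The uniform density satisfies (6) by (1). We need only two weaker properties:

$$\overline N(x-s)\sim\overline N(x)\quad\text{for each fixed }s\ge0, \tag{7}$$

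$$\overline N(x/2)\le C\,\overline N(x)\quad\text{for some }C\text{ and all }x>0. \tag{8}$$

Both follow from (6). For (7), take $a<1$, note that $\overline N(x)\le\overline N(x-s)\le\overline N(ax)$ for large $x$, and let $a\uparrow1$. For (8), the ratio $\overline N(x/2)/\overline N(x)$ has a finite limit, and it is at most $\lambda/\overline N(x_0)$ on any interval $(0,x_0]$.

*Theorem 1:* Suppose that there is no fading and that (7) and (8) hold. Then, for every $k\ge1$,

$$\Pr\Big\{\sum_{i=k}^N P_i>x\Big\}\sim\Pr\{P_k>x\}\sim\frac{\overline N(x)^k}{k!}. \tag{9}$$

*Proof:* by dominated convergence in (4); see Appendix 1.

The case $k=1$ is Theorem 1 of [1], and the general case is Theorem 2 of [1].

Some condition on a non-uniform density is necessary. For example, a radial density can be chosen so that $\overline N(x)=\lambda e^{1-x}$ for $x\ge1$. Fatou's lemma in (4) then shows that the ratio of the two probabilities in (9) has lower limit at least $\mathbb E[e^{kS}]>1$.

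## V. IMPACT OF FADING

### A. Independent fading

*Theorem 2:* Let the density be uniform, and let the gains be i.i.d. with

$$A:=\sup_{t>0}\ t^{k\delta}\Pr\{g_0>t\}<\infty. \tag{10}$$

Put $M=\mathbb E[g_0^{k\delta}]\in(0,\infty]$. Then

$$\Pr\{I_k>x\}\sim\Pr\{g_0P_k>x\},\qquad \lim_{x\to\infty}\frac{\Pr\{I_k>x\}}{\overline N(x)^k}=\frac{M}{k!}. \tag{11}$$

*Proof:* see Appendix 2.

Theorem 4 of [1] assumes that $t^{k\delta}\Pr\{g_0>t\}\to0$, which implies (10). That assumption allows $M=\infty$, as the tail $t^{-k\delta}/\ln t$ shows, so this case is included here. Rayleigh fading has $M=\Gamma(k\delta+1)$ and gives Theorem 3 of [1].

### B. Partial cancellation and non-uniform density

Under a moment condition, the gains may be dependent and may have different distributions.

*Theorem 3:* Suppose that (6) holds and that $\sup_i\mathbb E[g_i^{k\eta}]<\infty$ for some $\eta>\delta$. Then (11) holds with $M=\mathbb E[g_0^{k\delta}]$. For a uniform density, $\eta=\delta$ suffices.

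*Proof:* see Appendix 2.

Partial cancellation multiplies some of the gains by a fixed $\alpha\in(0,1]$. By Theorem 3, only the attenuation of $g_0$ matters asymptotically, and it contributes the factor $\alpha^{k\delta}$. This gives formulas (25), (26), (42) and (43) of [1] for the total interference.

## VI. CONCLUSION

Nearest-interferer dominance follows from the identity (4) and the inequality (5). The identity also explains the form of the outage probability. The exponent $k$ appears because $k$ nodes must exceed a common threshold, and the fading moment appears because this threshold is asymptotic to $x/g_0$.

## VII. Appendix 1

*Proof of Lemma 1:* By independence, we may fix the gains and average over them at the end. There is no outage if $N<k$, so suppose that $N=n+k$ with $n\ge0$.

Choose $k$ of the unordered i.i.d. nodes, and let $Y$ be the smallest of their powers. Compute $P_1$, $S$ and $T$ from the other $n$ nodes alone. The chosen nodes are the $k$ nearest and an outage occurs if and only if $Y>P_1$ and $g_0Y+S>x$. This says that all $k$ chosen powers exceed $T$, which has probability $(\overline N(T)/\lambda)^k$ given the other nodes. Different choices give disjoint events, so

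$$\Pr\{I_k>x\mid N=n+k\}=\binom{n+k}{k}\lambda^{-k}\,\mathbb E\big[\overline N(T)^k\mid N=n\big].$$

Multiply by $\Pr\{N=n+k\}$ and sum over $n$, using

$$\binom{n+k}{k}\lambda^{-k}\Pr\{N=n+k\}=\frac{\Pr\{N=n\}}{k!}.$$

This gives (4). *Q.E.D.*

*Proof of Theorem 1:* With unit gains, (5) gives $T\ge x/(N+1)\ge x/2^N$. Hence, by (8),

$$\big(\overline N(T)/\overline N(x)\big)^k\le C^{kN},\qquad \mathbb E\big[C^{kN}\big]=e^{\lambda(C^k-1)}<\infty.$$

In each realization, $T=x-S$ for all large $x$, so $\overline N(T)/\overline N(x)\to1$ by (7). Dominated convergence in (4) gives $\Pr\{I_k>x\}\sim\overline N(x)^k/k!$.

Finally, $P_k>x$ means that at least $k$ powers exceed $x$. Their number is Poisson with mean $\overline N(x)\to0$, so $\Pr\{P_k>x\}\sim\overline N(x)^k/k!$ as well. *Q.E.D.*

## VIII. Appendix 2

Put $G=g_0+\dots+g_N$ and $\beta=k\delta$. Since $G\le(N+1)\max_{i\le N}g_i$, for every $p>0$ we have

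$$\mathbb E[G^p]\le\mathbb E\big[(N+1)^{p+1}\big]\,\sup_i\mathbb E[g_i^p]. \tag{12}$$

In each realization $T/x\to1/g_0$. By (6) and the monotonicity of $\overline N$,

$$\big(\overline N(T)/\overline N(x)\big)^k\to g_0^\beta. \tag{13}$$

Replacing $g_1,g_2,\ldots$ by zero turns $I_k$ into $g_0P_k$ and $T$ into $T_0=\max\{P_1,x/g_0\}$. Thus (4), (5), (12) and (13) also apply to the nearest interferer alone.

*Proof of Theorem 2:* Suppose first that $M<\infty$. For $x\ge1$, (1) and (5) bound the left side of (13) by $(x/T)^\beta\le G^\beta$, which is integrable by (12). By dominated convergence in (4), both $\Pr\{I_k>x\}$ and $\Pr\{g_0P_k>x\}$ are asymptotic to $M\,\overline N(x)^k/k!$. This is (11).

Now let $M=\infty$. Fatou's lemma in (4), with (13), gives

$$x^\beta\Pr\{g_0P_k>x\}\to\infty. \tag{14}$$

In this case only, we use the classical splitting device of [2]. Fix $0<\varepsilon<1$.

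- If $S\le\varepsilon x$, then $T\ge(1-\varepsilon)T_0$, so $\overline N(T)^k\le(1-\varepsilon)^{-\beta}\,\overline N(T_0)^k$ by (1).
- If $S>\varepsilon x$, then $N\ge1$ and one of $g_1,\dots,g_N$ exceeds $\varepsilon x/(NP_1)$. Given the node locations, this has probability at most $NA\,(NP_1/(\varepsilon x))^\beta$ by (10). Also, $\overline N(T)^k\le\lambda^kP_1^{-\beta}$ because $T\ge P_1$.

The powers of $P_1$ cancel, and (4) yields

$$\Pr\{I_k>x\}\le(1-\varepsilon)^{-\beta}\Pr\{g_0P_k>x\}+\frac{A\lambda^k\,\mathbb E[N^{\beta+1}]}{k!\,(\varepsilon x)^\beta}.$$

By (14), the last term is negligible compared with $\Pr\{g_0P_k>x\}$. Since $I_k\ge g_0P_k$ and $\varepsilon$ is arbitrary, the first part of (11) follows. The second part follows from (14). *Q.E.D.*

*Proof of Theorem 3:* For a uniform density with $\eta=\delta$, the first paragraph of the previous proof applies unchanged.

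For $\eta>\delta$, only the dominating function changes. By (6), there is $x_0>0$ such that $\overline N(y)\le2^\eta\,\overline N(2y)$ for all $y\ge x_0$. Put $c=\lambda/\overline N(x_0)$ and $y=\max\{T,x_0\}$. Let $j\ge0$ be the least integer with $2^j\ge G$. Then $2^j\le1+2G$, and $2^jy\ge x$ by (5). Therefore

$$\overline N(T)\le c\,\overline N(y)\le c\,2^{j\eta}\,\overline N(2^jy)\le c\,(1+2G)^\eta\,\overline N(x).$$

The left side of (13) is thus at most $c^k(1+2G)^{k\eta}$, which is integrable by (12). Dominated convergence in (4), for $I_k$ and for $g_0P_k$, gives (11). *Q.E.D.*
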